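\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\H{\mathbb{H}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\Q{\mathbf{Q}}
\def\hulls{\mathcal{Q}}
\def\eps{\epsilon}
\def\Im{\operatorname{Im}}
\def\dist{\operatorname{dist}}

\title{Conformal restriction:\\ a short proof in the chordal case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lawler, Schramm and Werner that
chordal restriction measures are indexed by an exponent $\alpha\ge5/8$, that
they are obtained by attaching Brownian bubbles to SLE$_\kappa$, and that
SLE$_{8/3}$ is the only simple curve among them. The two main simplifications
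come from removing two disjoint hulls in either order. For avoidance
probabilities, this gives the classification by pushing a hull to infinity,
with no Loewner theory and no approximation of hulls. For capacities, it
gives the limit at infinity of the restriction martingale, with no geometric
estimate.
\end{abstract}

\tableofcontents

\section{Introduction}

Conformal restriction grew out of the work of Lawler and Werner \cite{LW} on
Brownian intersection exponents. After the introduction of SLE \cite{S},
Lawler, Schramm and Werner \cite{LSW} determined all random sets that join
two boundary points and have this property. Their theorem is the main reason
to expect SLE$_{8/3}$ as the scaling limit of self-avoiding walks. Our purpose
is to simplify its proof.

Let $\H$ be the upper half-plane, and let $\Omega$ consist of the relatively
closed, connected, unbounded sets $K\subset\H$ for which
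$\overline K\cap\R=\{0\}$ and $\C\setminus\overline K$ is connected. Write
$\hulls^*$ for the family of bounded hulls not containing $0$ (see
\S\ref{s.prelim}). For $A\in\hulls^*$, let $\Phi_A$ map $\H\setminus A$
conformally onto $\H$, with $\Phi_A(0)=0$ and $\Phi_A(z)\sim z$ at infinity.
The law $\P$ of a random $K\in\Omega$ is a \emph{restriction measure} if:
\begin{itemize}
\item $cK$ has law $\P$ for every $c>0$;
\item for $A\in\hulls^*$, the law of $\Phi_A(K)$ given $K\cap A=\emptyset$ is
$\P$, whenever this event has positive probability.
\end{itemize}

\begin{theorem}[Lawler, Schramm and Werner]\label{main}\
\begin{enumerate}
\item A probability measure $\P$ on $\Omega$ is a restriction measure if and
only if there is an $\alpha\ge0$ such that
\begin{equation}\label{e.main}
\P[K\cap A=\emptyset]=\Phi_A'(0)^\alpha,\qquad A\in\hulls^*.
\end{equation}
For each $\alpha$ there is at most one such measure, denoted by $\P_\alpha$.
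\item $\P_\alpha$ exists exactly when $\alpha\ge5/8$.
\item $\P_{5/8}$ is the law of chordal SLE$_{8/3}$. For $\alpha>5/8$, a
sample of $\P_\alpha$ a.s.\ has interior points, so it is not a simple curve.
\item For $0<\kappa\le8/3$, put
\begin{equation}\label{e.par}
\alpha=\frac{6-\kappa}{2\kappa},\qquad \lambda=(8-3\kappa)\,\alpha.
\end{equation}
Attaching Brownian bubbles to SLE$_\kappa$ at rate $\lambda$ and filling the
holes gives a set with law $\P_\alpha$.
\end{enumerate}
\end{theorem}

Besides \cite{LSW}, there are accounts of this theorem or of its parts in
\cite{Lbook,Lpc,W,WuS}. Two steps have been simplified since \cite{LSW}.
Werner's Poisson clouds of excursions \cite{W} replace SLE$(8/3,\rho)$ in the
proof that $\alpha\ge5/8$, and Lawler \cite[Theorems 4.54--4.55]{Lpc} uses
Girsanov's theorem to treat the event that SLE hits the hull. We adopt both.
Recent uniqueness results for non-zero central charge (see \cite{X} and its
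references) concern a different question, in which the power of $\Phi_A'(0)$
is part of the definition.

We replace two further steps by arguments that, to our knowledge, are new.

The first is the proof of (\ref{e.main}). The usual argument
(\cite[\S3]{LSW}; see also \cite[Chapter 9]{Lbook} and \cite[\S2.2]{W})
obtains the formula on a semigroup of slits. It then needs Loewner theory to
show that products of these slits are dense, a continuity theorem for
$A\mapsto\P[K\cap A=\emptyset]$, and a separate argument to match the
exponents on the two sides of $0$. We need none of these steps. Removing a
half-disc of size $\eps$ next to the origin translates $A$ by order $\eps$.
For the right $\alpha$, it changes the ratio of the two sides of
(\ref{e.main}) only by a factor $1+o(\eps)$. So $A$ can be carried to infinity,
where the ratio is $1$.

The second is the limit of the restriction martingale when SLE avoids the
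hull. This is usually found by estimating extremal length
\cite[Lemma 6.2]{LSW} or Brownian hitting probabilities. Here it follows from
the additivity of half-plane capacity, for all $A\in\hulls^*$ at once
(Lemma~\ref{l.one}). As a result, smooth hulls are never needed.

The closest relative of the first argument is Wu's classification of radial
restriction measures \cite{WuR}, which builds on the commutation relations of
\cite[\S8.5]{LSW} and Dub\'edat \cite{D}. Wu also iterates the removal of
half-discs and uses almost everywhere differentiability. There, commutation
serves to identify an infinitesimal hitting rate, whose existence and
regularity are first proved using Loewner slits and continuity. Here one of
the two commuting hulls is the arbitrary hull $A$ itself. The martingale, the
bubble construction and the left--right symmetry argument for $\alpha\ge5/8$
are those of \cite{LSW}. We prove them below, and assume no result of that
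paper.

Section~\ref{s.prelim} lists the background that we use. Statement~1 is
proved in Section~\ref{s.two}. Sections~\ref{s.bub} and~\ref{s.image} prepare
the martingale, and Section~\ref{s.rest} finds its limit. Statements~3 and~4
follow in Section~\ref{s.add}, and Section~\ref{s.one} excludes $\alpha<5/8$.

\section{Preliminaries}\label{s.prelim}

We use basic conformal mapping \cite{P} and stochastic calculus \cite{RY}
freely.

\medbreak\noindent{\bf Hulls.}
A \emph{hull} is a compact set $A=\overline{A\cap\H}$ such that
$\H\setminus A$ is a simply connected domain. Each component of a hull meets
$\R$. Let $\hulls_+$ and $\hulls_-$ be the families of hulls with
$A\cap\R\subset(0,\infty)$ and $A\cap\R\subset(-\infty,0)$, respectively.
Any $A\in\hulls^*$ is a disjoint union of some $A_+\in\hulls_+$ and
$A_-\in\hulls_-$, as one sees by cutting along a simple curve from $0$ to
$\infty$ in $\H\setminus A$.

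\medbreak\noindent{\bf Conformal maps and capacity.}
Let $g_A:\H\setminus A\to\H$ be the conformal map with
$g_A(z)=z+a(A)/z+O(z^{-2})$ at infinity. By reflection, it extends univalently
to the complement of $A$ and its mirror image. The function $\Im(z-g_A(z))$ is
bounded and harmonic in $\H\setminus A$, with boundary values $\Im z$. It is
therefore non-negative, which gives $a(A)\ge0$ and $0<g_A'\le1$ on
$\R\setminus A$. For $A\in\hulls^*$ we have $\Phi_A=g_A-g_A(0)$. These maps
form a semigroup under composition. The number $\Phi_A'(0)$ is
dilation-invariant, and by the chain rule it is non-increasing in $A$.

If $A$ and $A'$ are disjoint hulls, then $A\cup A'$, $g_A(A')$ and $g_{A'}(A)$
are hulls, and
\begin{equation}\label{e.order}
g_{g_A(A')}\circ g_A=g_{A\cup A'}=g_{g_{A'}(A)}\circ g_{A'}.
\end{equation}
The same holds for the maps $\Phi$ when $A,A'\in\hulls^*$. Expanding at
infinity,
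\begin{equation}\label{e.cap}
a(A)+a(g_A(A'))=a(A')+a(g_{A'}(A)).
\end{equation}

\medbreak\noindent{\bf Half-discs.}
For $x\in\R$, the map $g$ of the hull
$D(x,\rho)=\{z\in\overline\H:|z-x|\le\rho\}$ is $z+\rho^2/(z-x)$. When
$\rho<|x|$, we call $\theta=\rho/|x|$ the \emph{aspect} of this half-disc.
Then $\Phi_{D(x,\rho)}'(0)=1-\theta^2$.

\medbreak\noindent{\bf Avoidance events.}
The $\sigma$-field on $\Omega$ is generated by the events
$\{K\cap A=\emptyset\}$, $A\in\hulls^*$. Given $A_1,\dots,A_k\in\hulls^*$, let
$H$ be the unbounded component of $\H\setminus\bigcup A_j$. A set $K\in\Omega$
avoids every $A_j$ exactly when $K\subset H$. This is impossible unless
$0\in\overline H$, and in that case it says that $K$ avoids
\[
A_1\vee\dots\vee A_k:=\overline{\H\setminus H}\in\hulls^*.
\]
So these events and the empty event form a $\pi$-system, and their
probabilities determine a law on $\Omega$.

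\medbreak\noindent{\bf Loewner's equation and SLE.}
The next two results are used only from \S\ref{s.image} on. Let $\gamma$ be a
simple curve that starts at $0$ and then stays in $\H$. Put
$g_t=g_{\gamma[0,t]}$ and $s(t)=a(\gamma[0,t])/2$. Loewner's theorem
\cite[\S4.1]{Lbook} states that $s$ is continuous and strictly increasing,
that $W_t=g_t(\gamma(t))$ is continuous, and that
\begin{equation}\label{e.loewner}
dg_t(z)=\frac{2\,ds(t)}{g_t(z)-W_t},\qquad g_0(z)=z.
\end{equation}
In particular, $s$ and $W$ determine $\gamma$. Moreover,
$(t,z)\mapsto g_t^{-1}(z)$ is jointly continuous for $z\in\overline\H$, since
the boundaries are uniformly locally connected on compact time intervals
\cite[\S2.2]{P}.

SLE$_\kappa$ is the solution of (\ref{e.loewner}) for $s(t)=t$ and
$W=\sqrt\kappa B$, with $B$ a standard Brownian motion. Rohde and Schramm
\cite{RS} proved that for $\kappa\le4$ it a.s.\ comes from a simple curve as
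above, which tends to infinity and has Hausdorff dimension at most
$1+\kappa/8$. In particular, the curve has zero area.

\section{Two-sided restriction}\label{s.two}

\begin{proposition}\label{p.class}
Every restriction measure satisfies \eqref{e.main} for some $\alpha\ge0$.
\end{proposition}

Fix a restriction measure, and put $F(A)=\P[K\cap A=\emptyset]$. This function
is non-increasing and dilation-invariant. For disjoint $A,A'\in\hulls^*$, we
can compute $F(A\cup A')$ by conditioning on the avoidance of either hull.
Hence
\begin{equation}\label{e.comm}
F(A)\,F(\Phi_A(A'))=F(A')\,F(\Phi_{A'}(A)).
\end{equation}
Since $\pm1\notin\overline K$, we also have
\begin{equation}\label{e.small}
F(D(\pm1,\theta))\to1\qquad\text{as }\theta\to0.
\end{equation}

The function $u(\theta)=F(D(1,\theta))$ is monotone. By Lebesgue's theorem and
(\ref{e.small}), we may fix $r\in(0,1)$ at which $u$ is positive and
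differentiable. Define $\alpha$ by requiring that
\[
v(\theta):=u(\theta)\,(1-\theta^2)^{-\alpha}\qquad\text{satisfy}\qquad v'(r)=0.
\]
That is, $\alpha=-(1-r^2)u'(r)/(2r\,u(r))\ge0$. Put
\[
D=D(1,r),\qquad G(A)=F(A)/\Phi_A'(0)^\alpha .
\]
Then $G$ is dilation-invariant, $G(D)=v(r)>0$, and $G$ satisfies
(\ref{e.comm}) by (\ref{e.order}). We must show that $G\equiv1$. We move hulls
with the map
\begin{equation}\label{e.phi}
\phi_\eps(z):=\Phi_{\eps D}(z)=z+\eps r^2+\frac{\eps^2r^2}{z-\eps}.
\end{equation}

\begin{lemma}\label{l.step}
Fix $\delta>0$. As $\eps\to0$,
\[
G(\phi_\eps(A))=(1+o(\eps))\,G(A),
\]
uniformly over $A\in\hulls^*$ with $\dist(0,A)\ge\delta$.
\end{lemma}

\begin{proof}
Let $f(z)=\Phi_A(\eps z)/(\eps\Phi_A'(0))$. By (\ref{e.comm}) with
$A'=\eps D$ and dilation invariance,
\[
G(A)\,G(f(D))=G(D)\,G(\phi_\eps(A)).
\]
So it suffices to show that $G(f(D))=v(r)+o(\eps)$.

The function $f$ is univalent in $\{|z|<\delta/\eps\}$, with $f(0)=0$ and
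$f'(0)=1$. Koebe's growth theorem and Cauchy's estimates give
$f(z)=z+bz^2+O(\eps^2)$ for $|z|\le2$, where $b=O(\eps)$ is real and the
constants depend only on $\delta$. With $m(z)=z/(1-bz)$, it follows that
$|m^{-1}(f(z))-z|<\eta$ for $|z|\le2$, for some $\eta=O(\eps^2)$. Both $f$ and
$m$ preserve the sign of the imaginary part, so Rouch\'e's theorem gives
\[
m(D(1,r-\eta))\subset f(D)\subset m(D(1,r+\eta)).
\]
As $m$ is a M\"obius map, $m(D(1,\rho))$ is a half-disc in $\hulls_+$. Its
endpoints are $m(1\pm\rho)$, so its aspect is $\rho/(1-b(1-\rho^2))$. Thus
$f(D)$ lies between half-discs whose aspects $\theta_-<\theta_+$ satisfy
\[
\theta_\pm=r+O(\eps),\qquad\theta_+-\theta_-=O(\eps^2).
\]
By the monotonicity of $F(A)$ and of $\Phi_A'(0)$,
\[
u(\theta_+)(1-\theta_-^2)^{-\alpha}\le G(f(D))\le
u(\theta_-)(1-\theta_+^2)^{-\alpha}.
\]
These bounds are $v(\theta_\pm)+O(\eps^2)$. Since $v'(r)=0$, both are
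$v(r)+o(\eps)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.class}]
Let $A\in\hulls_+$ be non-empty. Put $2\delta=\dist(A,(-\infty,0])$ and
$R=\delta+\max_A|z|$, and fix $x>R$. Let $A_0=A$ and
$A_{k+1}=\phi_\eps(A_k)$, for $k<n:=\lfloor x/(\eps r^2)\rfloor$.

On $\{|z|\ge\delta\}$, the map $\phi_\eps$ differs from translation by
$\eps r^2$ by $O(\eps^2)$, and $n$ such errors add up to $O(\eps)$. For small
$\eps$, induction on $k\le n$ therefore shows that $A_k$ lies within
$\delta/2$ of $A+k\eps r^2$. In particular $\dist(0,A_k)\ge\delta$, and
$A_n\subset D(x,R)$. Applying the lemma $n=O(1/\eps)$ times gives
$G(A_n)=(1+o(1))G(A)$. On the other hand, monotonicity gives
\[
F(D(x,R))\le G(A_n)\le(1-R^2/x^2)^{-\alpha}.
\]
Let $\eps\to0$ and then $x\to\infty$. By (\ref{e.small}), $G(A)=1$.

For $A\in\hulls_-$, run the same argument with
$2\delta=\dist(A,[0,\infty))$ and $A_{k+1}=\phi_\eps^{-1}(A_k)$, applying the
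lemma to $A_{k+1}$. Since $\phi_\eps^{-1}(z)=z-\eps r^2+O(\eps^2)$ on
$\{|z|\ge\delta\}$, the hulls now move left and end in $D(-x,R)$. Again
$G(A)=1$. Finally, for general $A=A_+\cup A_-$ we have
$G(A)=G(A_+)\,G(\Phi_{A_+}(A_-))=1$.
\end{proof}

Conversely, suppose that (\ref{e.main}) holds. Then $cK$ has the same
avoidance probabilities as $K$, and for $A,A'\in\hulls^*$,
\[
\P[K\cap A=\emptyset,\ \Phi_A(K)\cap A'=\emptyset]
=(\Phi_{A'}\circ\Phi_A)'(0)^\alpha
=\Phi_A'(0)^\alpha\,\Phi_{A'}'(0)^\alpha .
\]
Avoidance probabilities determine a law, so statement~1 of
Theorem~\ref{main} is proved.

\section{Brownian excursions and bubbles}\label{s.bub}

We define the bubble measure as in \cite[\S7.1]{LSW} and compute its hitting
masses. For $z\in\H$, let $\P^z$ be the law of the Brownian excursion $Z$ from
$z$ to $\infty$. This is the Doob transform, by the function $\Im$, of planar
Brownian motion killed on $\R$. Let $A$ be a hull with $z\notin A$, and let
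$\zeta$ be the point where an ordinary Brownian motion from $z$ leaves
$\H\setminus A$. Then
\begin{equation}\label{e.virag}
\P^z[Z\text{ hits }A]=\frac{\E[\Im\zeta]}{\Im z}
=\frac{\Im(z-g_A(z))}{\Im z},
\end{equation}
which is Vir\'ag's formula \cite{V}.

Put $\nu_y=(y/\pi)\int_\R\P^{x+iy}\,dx$. An excursion started at height $y'>y$
reaches height $y$ with probability $y/y'$. By translation invariance and the
strong Markov property, keeping only the part after this visit sends
$\nu_{y'}$ to $\nu_y$. Let $\nu$ be the projective limit of these measures. It
is a $\sigma$-finite measure on paths from $\infty$ to $\infty$ in $\H$, under
which the part after the first visit to height $y$, if any, has measure
$\nu_y$.

The \emph{Brownian bubble measure} $\mu$ is the image of $\nu$ under
$z\mapsto-1/z$. We identify a bubble with its trace $\omega$, a compact
connected subset of $\H\cup\{0\}$ that contains $0$. By Brownian scaling, the
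image of $\mu$ under $z\mapsto cz$ is $c^2\mu$. Write
$Sf=f'''/f'-\frac32(f''/f')^2$ for the Schwarzian derivative.

\begin{lemma}\label{l.bub}
For $A\in\hulls^*$, we have $\mu[\omega\cap A\ne\emptyset]=-S\Phi_A(0)/6$.
The bubbles that reach distance $\eps$ from $0$ have mass $\eps^{-2}$.
\end{lemma}

\begin{proof}
For any hull $A$ and all large $y$, (\ref{e.virag}) gives
\[
\nu[Z\text{ hits }A]
=\frac1\pi\int_\R\frac{a(A)\,y+O(1)}{x^2+y^2}\,dx=a(A)+O(1/y).
\]
So $\nu[Z\text{ hits }A]=a(A)$. The case $A=D(0,1/\eps)$ is the second claim.
For $A\in\hulls^*$, the map $g$ of the hull $\{-1/z:z\in A\}$ is, up to an
additive constant,
\[
-\frac{\Phi_A'(0)}{\Phi_A(-1/z)}
=z+\frac{\Phi_A''(0)}{2\Phi_A'(0)}-\frac{S\Phi_A(0)}{6z}+O(z^{-2}).
\]
The capacity of that hull is therefore $-S\Phi_A(0)/6$.
\end{proof}

\section{Conformal image of chordal SLE}\label{s.image}

The formulas of this section are those of \cite[\S5]{LSW}. We obtain the time
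change from a residue, so no estimate on the capacity of small sets is needed.

Let $\gamma$, $g_t$ and $W_t$ be as in \S\ref{s.prelim}, with
$a(\gamma[0,t])=2t$. Fix $A\in\hulls^*$, and let $T\le\infty$ be the first time
at which $\gamma$ hits $A$. For $t<T$, let $\tilde g_t$, $\tilde W_t$ and
$2s(t)$ be the maps, driving function and capacity of the simple curve
$\Phi_A\circ\gamma$. Put
\[
A_t=g_t(A),\qquad h_t=\tilde g_t\circ\Phi_A\circ g_t^{-1}.
\]
By (\ref{e.order}), $h_t=g_{A_t}-g_A(0)$. Hence $h_t$ is univalent near $W_t$,
with $0<h_t'(W_t)\le1$, and $\tilde W_t=h_t(W_t)$. We abbreviate the
derivatives of $h_t$ at $W_t$ to $h'$, $h''$, $h'''$.

\begin{lemma}\label{l.image}
For $t<T$ we have $ds(t)=(h')^2\,dt$. For $z$ near $W_t$, the function
$h_t(z)$ and its $z$-derivatives are $C^1$ in $t$, and
\[
(\partial_th_t)(W_t)=-3h'',\qquad
(\partial_th_t')(W_t)=\frac{(h'')^2}{2h'}-\frac43h'''.
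\]
\end{lemma}

\begin{proof}
Fix $t_0<T$ and a small circle $\Gamma$ about $W_{t_0}$. For $t$ near $t_0$,
the point $W_t$ is inside $\Gamma$, and $h_t$ is univalent on and inside
$\Gamma$. Write
\[
h_t=(\tilde g_t\circ\tilde g_{t_0}^{-1})\circ h_{t_0}\circ
(g_t\circ g_{t_0}^{-1})^{-1}.
\]
Near $h_{t_0}(\Gamma)$ and $\Gamma$, the two maps in parentheses are flows of
(\ref{e.loewner}) away from its singularity. The chain rule gives, for
$z\in\Gamma$,
\begin{equation}\label{e.dh}
dh_t(z)=\frac{2\,ds(t)}{h_t(z)-h_t(W_t)}-\frac{2h_t'(z)\,dt}{z-W_t}.
\end{equation}
Since $\oint_\Gamma h_t(z)\,dz=0$ for all these $t$, the residue
$2\,ds(t)/h'-2h'\,dt$ vanishes. This is the first claim. The right side of
(\ref{e.dh}) is now holomorphic inside $\Gamma$, so Cauchy's formula extends
(\ref{e.dh}) to the interior and gives the regularity. Expanding at $W_t$,
\[
\partial_th_t(z)=-3h''+\Bigl(\frac{(h'')^2}{2h'}-\frac43h'''\Bigr)(z-W_t)
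+O\bigl((z-W_t)^2\bigr).\qedhere
\]
\end{proof}

From now on, $\gamma$ is SLE$_\kappa$ with $0<\kappa\le8/3$, and $\alpha$ and
$\lambda\ge0$ are given by (\ref{e.par}). By Lemma~\ref{l.bub},
\begin{equation}\label{e.rate}
m_t:=-Sh_t(W_t)/6=\mu[\omega\cap(A_t-W_t)\ne\emptyset]\ge0.
\end{equation}

\begin{proposition}\label{p.mart}
The process
\[
Y_t=h_t'(W_t)^\alpha\exp\Bigl(-\int_0^t\lambda m_u\,du\Bigr),\qquad t<T,
\]
is a local martingale with values in $(0,1]$. Moreover,
\begin{equation}\label{e.sde}
\frac{dY_t}{Y_t}=\alpha\sqrt\kappa\,\frac{h''}{h'}\,dB_t,\qquad
d\tilde W_t=\sqrt\kappa\,h'
\Bigl(dB_t-\alpha\sqrt\kappa\,\frac{h''}{h'}\,dt\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Since $h_t$ is adapted and $C^1$ in $t$, It\^o's formula and
Lemma~\ref{l.image} give $d\tilde W_t=h'\,dW_t+(\kappa/2-3)h''\,dt$ and
\[
\frac{d(h')^\alpha}{\alpha\,(h')^\alpha}=\frac{h''}{h'}\,dW_t+
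\Bigl[\frac{(\alpha-1)\kappa+1}{2}\Bigl(\frac{h''}{h'}\Bigr)^2
+\Bigl(\frac\kappa2-\frac43\Bigr)\frac{h'''}{h'}\Bigr]dt.
\]
We have $\kappa/2-3=-\alpha\kappa$, so the square bracket equals
$(8-3\kappa)m_t$. Both equations follow.
\end{proof}

\section{Restriction property for SLE}\label{s.rest}

\begin{theorem}\label{t.rest}
For $0<\kappa\le8/3$ and $A\in\hulls^*$,
\[
\Phi_A'(0)^\alpha=
\E\Bigl[1_{\{T=\infty\}}\exp\Bigl(-\int_0^\infty\lambda m_t\,dt\Bigr)\Bigr].
\]
In particular, SLE$_{8/3}$ has law $\P_{5/8}$.
\end{theorem}

Let $T_n=n\wedge\inf\{t:\dist(\gamma(t),A)\le1/n\}$, so that $T_n<T$ and
$T_n\uparrow T$. Since $Y$ is bounded, the limit $Y_T=\lim_{t\uparrow T}Y_t$
exists a.s., and its conditional expectation given the past at $T_n$ is
$Y_{T_n}$. In particular, $\E[Y_T]=Y_0=\Phi_A'(0)^\alpha$. Two lemmas identify
$Y_T$. The first is deterministic.

\begin{lemma}\label{l.one}
If $T=\infty$, then $\int_0^\infty(1-h_t'(W_t)^2)\,dt\le a(A)/2$. Hence
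$\limsup_{t\to\infty}h_t'(W_t)=1$.
\end{lemma}

\begin{proof}
Identity (\ref{e.cap}) for $A$ and $\gamma[0,t]$ reads
$a(A)+2s(t)=2t+a(A_t)$. So $t-s(t)\le a(A)/2$, and $s'(t)=h_t'(W_t)^2\le1$.
\end{proof}

The second is a form of Lawler's argument \cite{Lpc}.

\begin{lemma}\label{l.zero}
Almost surely on $\{T<\infty\}$, we have $Y_T=0$.
\end{lemma}

\begin{proof}
Let $\Q$ be the probability measure with density $Y_T/Y_0$. We must show that
$\Q[T<\infty]=0$. Apply Girsanov's theorem up to each $T_n$. By (\ref{e.sde}),
$\tilde W$ is a $\Q$-local martingale on $[0,T)$ with quadratic variation
$\kappa s(t)\le\kappa t$. By the Dubins--Schwarz theorem,
$\tilde W_t=\sqrt\kappa\,\hat B_{s(t)}$ for a standard Brownian motion
$\hat B$ on an extension of this probability space. Let $\hat\gamma$ be the
SLE$_\kappa$ curve driven by $\sqrt\kappa\hat B$. Then
$\Phi_A(\gamma(t))=\hat\gamma(s(t))$ for $t<T$. If $T<\infty$, it follows that
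\[
\gamma[0,T)\subset\Phi_A^{-1}(\hat\gamma[0,T]).
\]
Since $\hat\gamma[0,T]$ is a compact subset of $\H\cup\{0\}$, the right side is
compact and disjoint from $A$. This contradicts $\gamma(T)\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.rest}]
On $\{T=\infty\}$, take the limit of $Y_t$ along times at which
$h_t'(W_t)\to1$. This gives $Y_T=\exp(-\int_0^\infty\lambda m_t\,dt)$.
Elsewhere $Y_T=0$. Now use $\E[Y_T]=Y_0$. For $\kappa=8/3$, we have
$\lambda=0$ and $\alpha=5/8$.
\end{proof}

\section{Adding bubbles to SLE}\label{s.add}

Let $X$ be a Poisson process of pairs $(\omega,t)$, $t>0$, with intensity
$\lambda\,\mu\times dt$, independent of $\gamma$. Put
$f_t(z)=g_t^{-1}(z+W_t)$, so that $f_t(\omega)$ is a loop in $\H$ through
$\gamma(t)$. Define
\[
C_t=\gamma(t,\infty)\cup\bigcup_{(\omega,u)\in X,\ u>t}f_u(\omega),
\qquad C=C_0.
\]
Let $\Xi$ be the union of $C$ and the components of $\overline\H\setminus C$
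that do not meet $\R$. (Filling each bubble first, as in \cite{LSW}, gives the
same set.)

\begin{theorem}\label{t.add}
The set $\Xi$ has law $\P_\alpha$. If $\kappa<8/3$, it a.s.\ has interior
points.
\end{theorem}

\begin{proof}
Let $A\in\hulls^*$. Given $\gamma$, on $\{T=\infty\}$, the number of attached
bubbles that hit $A$ is Poisson with mean $\int_0^\infty\lambda m_t\,dt$, by
(\ref{e.rate}). Theorem~\ref{t.rest} therefore gives
\begin{equation}\label{e.C}
\P[C\cap A=\emptyset]=\Phi_A'(0)^\alpha .
\end{equation}

We check that $\Xi\in\Omega$ a.s. By the scaling of $\gamma$ and $\mu$, the
families $(cC_t)$ and $(C_{c^2t})$ have the same law. If $\overline C$ meets
$[1,2]$, then $C$ meets one of the half-discs $D(1+j/n,1/n)$, $0\le j\le n$.
By (\ref{e.C}), this has probability $O(1/n)$. The same applies to $[-2,-1]$,
so by scaling $\overline C\cap\R=\{0\}$ a.s.

Next we use a scaling argument of the kind that gives transience in
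\cite{RS}. The increments of $W$ and the points of $X$ after time $1$ produce
a copy $C'$ of $C$ with $C_1=f_1(C')$. The map $f_1$ is continuous and proper
on $\overline\H$, so
\[
\overline{C_1}=f_1(\overline{C'})\subset f_1(\H\cup\{0\})\subset\H.
\]
Thus the increasing limit of $\dist(0,C_t)$ as $t\to\infty$ is positive. Its
law is scale-invariant, so it is infinite.

Up to any finite time $t$, only finitely many bubbles $\omega$ reach distance
$\eps$ from $0$. The images of the others are uniformly close to $\gamma[0,t]$
when $\eps$ is small, by the joint continuity of $f_u(z)$. So the union of
$\gamma[0,t]$ and its bubbles is compact. Since $\dist(0,C_t)\to\infty$, the
set $C\cup\{0\}$ is closed.

Now $\Xi=\H\setminus U$, where $U$ is the component of
$\C\setminus\overline C$ that contains the lower half-plane and
$\R\setminus\{0\}$. Hence $\Xi$ is relatively closed,
$\overline\Xi=\Xi\cup\{0\}$, and $\C\setminus\overline\Xi=U$ is connected. The
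set $C$ is connected and unbounded, and every added component has boundary
points in $C$. So $\Xi\in\Omega$. If $A\in\hulls^*$ misses $C$, then
$A\subset U$, because each component of $A$ meets $\R\setminus\{0\}$. Thus
(\ref{e.C}) holds for $\Xi$, and its law is $\P_\alpha$.

If $\kappa<8/3$, then $\lambda>0$, and $X$ is a.s.\ non-empty. A planar
Brownian path a.s.\ surrounds an open set in every time interval. By local
absolute continuity, so does an excursion, and hence so does each attached
bubble. This open set lies in $\Xi$.
\end{proof}

As $\kappa$ ranges over $(0,8/3]$, the exponent $\alpha$ ranges over
$[5/8,\infty)$. This proves statements 3 and~4 of Theorem~\ref{main}, and the
existence part of statement~2.

\section{One-sided restriction and the bound $\alpha\ge5/8$}\label{s.one}

We combine the symmetry argument of \cite[Corollary 8.6]{LSW} with Werner's
Poisson cloud \cite{W}; compare \cite[Chapter 9]{Lbook}. Only avoidance
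probabilities are used, so we need not study the boundary of the cloud.

For $z\in\H$, let $\mathcal S_z\subset\hulls_+$ be the countable family of
simple polygonal arcs that run in $\H$ from $z$ to a point of $(0,\infty)$ and
whose vertices other than $z$ have rational coordinates. Say that $z$ is
\emph{to the right} of a set if the set misses some arc of $\mathcal S_z$.

\begin{lemma}\label{l.cloud}
For each $\beta>0$ there is a random union $E$ of connected subsets of $\H$,
each accumulating at a point of $(-\infty,0)$, such that
\[
\P[E\cap A=\emptyset]=\Phi_A'(0)^\beta,\qquad A\in\hulls_+,
\]
and $p(z):=\P[z\text{ is to the right of }E]<1$ for all $z\in\H$.
\end{lemma}

\begin{proof}
The measure $\P_1$ exists by Theorem~\ref{t.add}. For $x<y<0$, let $\P^{x,y}$
be its image under the inverse of $\psi(z)=(z-x)/(y-z)$. Its samples join $x$
to $y$. Let $E$ be the union of the sets in a Poisson process with intensity
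\[
2\beta\iint_{x<y<0}\P^{x,y}\,\frac{dx\,dy}{(x-y)^2}.
\]
Let $A\in\hulls_+$ and $g=g_A$. Then $\Phi_{\psi(A)}(\psi(z))$ is a constant
multiple of $(g(z)-g(x))/(g(y)-g(z))$. Letting $z\to y$ determines the
constant, and letting $z\to x$ gives
\[
\P^{x,y}[K\cap A=\emptyset]=\Phi_{\psi(A)}'(0)
=\frac{g'(x)g'(y)(x-y)^2}{(g(x)-g(y))^2}.
\]
Put $L(x,y)=\log\frac{g(x)-g(y)}{x-y}$. This function is smooth on
$(-\infty,0]^2$ and tends to $0$ at infinity. The mean number of sets that hit
$A$ is
\begin{multline*}
\beta\int_{-\infty}^0\!\int_{-\infty}^0
\Bigl(\frac1{(x-y)^2}-\frac{g'(x)g'(y)}{(g(x)-g(y))^2}\Bigr)dx\,dy\\
=-\beta\int_{-\infty}^0\!\int_{-\infty}^0\partial_x\partial_yL\,dx\,dy
=-\beta L(0,0)=-\beta\log g'(0).
\end{multline*}
This proves the formula.

Fix an arc in $\H$ from $z$ to a point of $(x,y)$. By (\ref{e.main}), a sample
of $\P^{x,y}$ avoids it with positive probability. Such a sample meets every
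arc of $\mathcal S_z$, since the two arcs together separate $x$ from $y$.
These samples have positive intensity, so $p(z)<1$.
\end{proof}

\begin{proposition}
For $\alpha<5/8$, the measure $\P_\alpha$ does not exist.
\end{proposition}

\begin{proof}
Whenever $\P_\alpha$ exists, let $q_\alpha(z)$ be the probability that $z$ is
to the right of its sample $K$. Define ``to the left'' by reflection in the
imaginary axis, and put $z^*=-\bar z$. A point of $\H\setminus K$ is on at
least one side of $K$, because $\C\setminus\overline K$ is open and connected.
It is not on both sides, because $K$ connects $0$ to $\infty$. By uniqueness,
$\P_\alpha$ is invariant under reflection. Hence
\begin{equation}\label{e.sides}
q_\alpha(z)+q_\alpha(z^*)=\P_\alpha[z\notin K].
\end{equation}

Suppose that $K$ has law $\P_\alpha$ with $\alpha<5/8$, and let $E$ be an
independent cloud with $\beta=5/8-\alpha$. Let $\gamma$ be SLE$_{8/3}$. Then
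$K\cup E$ and $\gamma$ avoid each hull of $\hulls_+$ with the same
probability. Both are unions of connected sets that accumulate on
$(-\infty,0]$. So each of them avoids $A_1,\dots,A_k\in\hulls_+$ exactly when
it avoids $A_1\vee\dots\vee A_k\in\hulls_+$. Inclusion--exclusion over finite
subfamilies of $\mathcal S_z$, followed by a monotone limit, now gives
\[
q_{5/8}(z)=\P[z\text{ is to the right of }K\cup E]\le p(z)\,q_\alpha(z)
\]
for every $z\in\H$. Since $\gamma$ has zero area, we can choose $z$ with
$\P[z\in\gamma]=0$. Then (\ref{e.sides}) yields
\[
1=q_{5/8}(z)+q_{5/8}(z^*)\le\max\{p(z),p(z^*)\}<1,
\]
a contradiction.
\end{proof}

The proof of Theorem~\ref{main} is complete.

\section{Remarks}

\begin{itemize}
\item For $A\in\hulls_+$, the proof of Proposition~\ref{p.class} involves only
hulls in $\hulls_+$. It therefore also gives the power law for the right-sided
restriction measures of \cite[\S8.1]{LSW}.
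\item The paper \cite{LSW} contains further results that are not part of
Theorem~\ref{main} and are not reproved here. These include the description of
the boundary of $K$ by SLE$(8/3,\rho)$, the comparison of SLE$_6$ with Brownian
motion, and the value $4/3$ for the dimension of $\partial K$. The last is
deduced there from statements 3 and~4 and from known dimension results.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{D} J. Dub\'edat, Commutation relations for Schramm--Loewner
evolutions, \emph{Comm. Pure Appl. Math.} 60 (2007); arXiv:math/0411299.

\bibitem{Lbook} G. F. Lawler, \emph{Conformally Invariant Processes in the
Plane}, Amer. Math. Soc., 2005.

\bibitem{Lpc} G. F. Lawler, Schramm--Loewner evolution, Park City lecture
notes, arXiv:0712.3256.

\bibitem{LSW} G. F. Lawler, O. Schramm and W. Werner, Conformal restriction:
the chordal case, \emph{J. Amer. Math. Soc.} 16 (2003), 917--955;
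arXiv:math/0209343.

\bibitem{LW} G. F. Lawler and W. Werner, Universality for conformally
invariant intersection exponents, \emph{J. Eur. Math. Soc.} 2 (2000),
291--328.

\bibitem{P} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps},
Springer, 1992.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian
Motion}, 3rd ed., Springer, 1999.

\bibitem{RS} S. Rohde and O. Schramm, Basic properties of SLE, \emph{Ann. of
Math.} 161 (2005), 883--924.

\bibitem{S} O. Schramm, Scaling limits of loop-erased random walks and uniform
spanning trees, \emph{Israel J. Math.} 118 (2000), 221--288.

\bibitem{V} B. Vir\'ag, Brownian beads, \emph{Probab. Theory Related Fields}
127 (2003); arXiv:math/0305163.

\bibitem{W} W. Werner, Conformal restriction and related questions,
\emph{Probab. Surveys} 2 (2005), 145--190.

\bibitem{WuR} H. Wu, Conformal restriction: the radial case, \emph{Stochastic
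Process. Appl.} 125 (2015); arXiv:1304.5712.

\bibitem{WuS} H. Wu, Conformal restriction and Brownian motion, \emph{Probab.
Surveys} 12 (2015); arXiv:1409.1898.

\bibitem{X} Z. Xie, Uniqueness of generalized conformal restriction measures,
arXiv:2611.13809.

\end{thebibliography}
\end{document}
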